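# A QCD SPACE-TIME CALCULATION OF P-WAVE QUARKONIUM FORMATION AND OF ITS DEPENDENCE ON THE REST OF THE EVENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conversion of a compact heavy $Q\bar Q$ pair into a $P$-wave quarkonium is calculated in weakly coupled QCD, with no coalescence ansatz and no fit parameters. At first order in the coupling of the radiated gluons, this gives the color-octet production matrix element in the $\overline{\rm MS}$ scheme and relates it to the decay matrix element. At second order, the probability for an octet pair to bind depends on the angles between the massless partons in the event. This dependence is obtained in closed form for any number of partons. It is of leading order in the heavy-quark velocity $v$ and has no pole in dimensional regularization, so the existing two-loop tests of factorization do not see it. Summing the light-quark loops shows that its coupling is evaluated at the binding scale $mv^2$. As a result, the light-quark fragmentation function into $\chi_J$ cannot be written in the factorized form conjectured in non-relativistic QCD.

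## I. INTRODUCTION

In non-relativistic QCD (NRQCD) [1], an inclusive quarkonium cross-section is a sum of short-distance coefficients times long-distance matrix elements. The matrix elements are conjectured to be the same in all processes, and the color-octet ones are fitted to data.

Geiger [2] proposed to calculate them instead, by following the pair in space and time. His cross-section is a product of probabilities for production, evolution and coalescence, and it described the ISR and Tevatron spectra without a fit. The last factor, however, is a model. The transition operator is replaced by a constant, the wave-functions are Gaussians, and interference between the stages is dropped. The coalescence probability is also local: it depends only on the state of the pair.

Later work has left two questions open.

The first is the size of the formation probability. Present coalescence models still project a classically evolved pair on a wave-function [3], and NRQCD analyses still fit the octet matrix elements [4]. Potential NRQCD (pNRQCD) reduces these to a few gluonic correlators [5,6]. The correlator for $P$-wave decay has recently been computed on the lattice [7], but the one for production has not, and Ref. [5] notes that no relation between octet production and decay matrix elements is known. In the Coulomb limit, Beneke, Schuler and Wolf [8] calculated one-gluon emission for $J/\psi$ production with an energy cutoff. Similar calculations exist for $\Upsilon$ decay [9] and for exclusive $B\to\chi_{cJ}K$ decay [10].

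The second is whether formation is independent of the rest of the event. Nayak, Qiu and Sterman [11] represented the other partons by a light-like Wilson line and found that the infrared poles do not depend on its direction through two loops. Ref. [12] confirmed this. An all-order proof has been claimed [13], but Refs. [5,12] treat the question as open. A *massive* spectator is known to spoil factorization by transferring color to the pair [14]. The pole responsible vanishes for massless spectators, and exchanges at the binding scale were not analyzed in that work. Hoyer and Peigné [15] proposed that rescattering on a comoving color field is important, but had to postulate the field.

In this paper I answer both questions for $P$-wave states in the limit

$$m\gg mv\gg mv^2\gg\Lambda_{\rm QCD},\tag{1}$$

where $m$ is the heavy-quark mass. There are three results.

1. The *octet formation probability* is obtained in the $\overline{\rm MS}$ scheme. It exceeds the decay matrix element by a finite, positive amount, Eq. (17).

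2. The *dependence on the rest of the event* is found through second order in the octet channel, Eq. (25). Massless partons do transfer color to the pair. Their effect is a single vector in color space that adds coherently to the singlet amplitude.

3. This term *cannot be absorbed* into the NRQCD coefficients or matrix elements. The counterexample is a fragmentation function, so the failure persists at leading power in $1/p_\perp$.

The tools are the expansion by regions in $4-2\epsilon$ dimensions [16] and the pNRQCD multipole expansion [17]. The chromoelectric vertex at the end of an adjoint Wilson line was applied to production in Refs. [11,14], and ultrasoft exchange between a Coulombic pair and other partons was applied to an exclusive amplitude in Ref. [10]. The new step is to perform the inclusive sum while keeping the bound-state dynamics.

The limit (1) is not satisfied by real charmonium and is doubtful for $\chi_b$. Unlike Ref. [2], I therefore make no comparison with data. A factorization formula claimed for QCD must nevertheless hold in this limit.

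Sec. II derives the formation probability. Sec. III applies it to hadronic collisions and establishes the failure of factorization. Sec. IV concludes.

## II. PRODUCTION, EVOLUTION & COALESCENCE OF THE HEAVY PAIR

Let $H$ be a spin-triplet $P$-level with binding energy $E_H<0$, wave-function $\psi$ and radial function $R$. I work in its rest frame and sum over the multiplet $\chi_{0,1,2}$, using

$$\sum_{L_z}\partial_k\psi^*(0)\,\partial_l\psi(0)=\frac{3}{4\pi}|R'(0)|^2\,\delta_{kl}.$$

The number of colors is $N$, and $C_F=(N^2-1)/2N$. All radiation with energy of order $mv^2$, called ultrasoft, is summed over.

### A. Production

At leading order in $v$, the hard process creates the pair at $x=0$ in one of two states [1]. The amplitude for a ${}^3S_1$ octet of color $a$ is $|M^a\rangle$. The amplitude for a $P$-wave singlet is $|M_1^k\rangle$, normalized so that it produces $H$ directly with amplitude $\partial_k\psi^*(0)|M_1^k\rangle$.

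Both are vectors in the color space of the other hard partons. These are massless and have directions $\ell_i=(1,\mathbf n_i)$ and color charges $T_i$. An incoming parton counts as an outgoing antiparton [18]. Norms include all sums over color, spin and vector indices.

Color conservation reads $(\sum_iT_i+T_Q)|M\rangle=0$, where $(T_Q^c)_{ab}=-if^{cab}$ acts on the pair. Since $f^{aab}=0$, it implies $\sum_iT_i^a|M^a\rangle=0$. The rest of the event will enter through

$$|\mathbf d\rangle=\sum_i\mathbf n_i\,T_i^a|M^a\rangle,\qquad \kappa=\frac{\|\mathbf d\|^2}{\|M\|^2},\qquad w_i=-\frac{\langle M|T_i\cdot T_Q|M\rangle}{N\,\|M\|^2}.\tag{2}$$

The weights satisfy $\sum_iw_i=1$. The vector $\mathbf d$ vanishes if all partons have the same direction, and in particular if there is only one.

For a quark and an antiquark at relative angle $\theta$, the amplitude $M^a$ is proportional to the generator $t^a$. Then $T_1^aM^a=-T_2^aM^a\propto C_F\mathbb 1$, and

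$$\kappa=2C_F(1-\cos\theta).\tag{3}$$

### B. Evolution

The relative motion of the pair is governed by the singlet and octet Hamiltonians [17]

$$h_s=\frac{\mathbf p^2}{m}-\frac{C_F\alpha_C}{r},\qquad h_o=\frac{\mathbf p^2}{m}+\frac{\alpha_C}{2Nr},\tag{4}$$

where $\alpha_C=\alpha_s(mv)$ is kept to all orders. Ultrasoft gluons couple in three ways:

- to the total charge of the octet, through an adjoint Wilson line $U(t,0)$ along the time axis;
- to the hard partons, through a product $Y$ of light-like Wilson lines, future-pointing for outgoing and past-pointing for incoming partons;
- to the dipole moment, through the operator $-(2N)^{-1/2}\,\mathbf r\cdot g\mathbf E^a$, which turns an octet into a singlet.

The last is the transition operator that Ref. [2] approximated by a constant.

Gluons of momentum $mv$ attached to a hard parton do not contribute. If their energy is of order $mv$, the heavy quarks are static between the hard vertex and the attachment. If it is of order $mv^2$, the exchange is instantaneous and occurs at $t=0$. In both cases the pair is still pointlike, and the integrals are scaleless.

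Define $f(t)$ by

$$\langle H|\,r^k e^{-i(h_o-E_H)t}\,|\mathbf r=0\rangle=\frac2m\,\partial_k\psi^*(0)\,f(t).\tag{5}$$

To first order in the multipole expansion, the amplitude is the time-ordered operator

$$\mathcal A=\partial_k\psi^*(0)\;{\rm T}\left\{Y|M_1^k\rangle+\frac im\sqrt{\frac2N}\int_0^\infty dt\,f(t)\,gE^{ka}(t)\,U^{ab}(t,0)\,Y|M^b\rangle\right\}.\tag{6}$$

The squared amplitude that enters the cross-section is

$$W=\sum_{H,X}\big\|\langle X|\mathcal A|0\rangle\big\|^2 .$$

For a single adjoint line, $W$ is by definition the gauge-completed NRQCD matrix element [11]:

$$W=\frac{\|M\|^2}{3(N^2-1)}\langle O_8\rangle,\qquad \langle O_8\rangle\equiv\sum_J\langle\mathcal O^{\chi_J}({}^3S_1^{[8]})\rangle .\tag{7}$$

I shall also need the retarded field of the hard partons. Write the retarded propagator as $\theta(x^0)G(x^2)$, where $G$ vanishes for negative argument and at infinity. A charge $q$ moving along $\lambda\ell$ produces, inside the forward light cone,

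$$F^{\mu\nu}(x)=2q\,(x^\mu\ell^\nu-x^\nu\ell^\mu)\int d\lambda\;G'(x^2-2\lambda\,\ell\cdot x).$$

For an outgoing parton, $q=gT_i$ and $\lambda>0$, and the integral equals $G(x^2)/(2\ell\cdot x)$. For an incoming parton, both the charge and the integral change sign. At the position of the pair one finds

$$g\mathbf E^a_{\rm ret}(t)=-g^2G(t^2)\sum_i\mathbf n_iT_i^a,\qquad \mathbf B^a_{\rm ret}(t)=0.\tag{8}$$

This holds in any dimension, and also for a propagator dressed with self-energies.

### C. Coalescence

#### 1. Wave-functions

All bound-state information is contained in a real weight $p(\Delta)$, where $\Delta\ge|E_H|$ is the energy of the octet above the bound state:

$$\langle H|\,r^k\,\delta(\Delta+E_H-h_o)\,|\mathbf r=0\rangle=-\frac2m\,\partial_k\psi^*(0)\,\frac{p(\Delta)}{\Delta}.\tag{9}$$

The function $r^k\psi$ vanishes at the origin. Moreover,

$$(h_o-E_H)\,r^k\psi=-\frac2m\,\partial_k\psi+r^k(h_o-h_s)\psi ,$$

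and the last term also vanishes there, because $\psi=O(r)$. Completeness then gives two sum rules and a representation of $f$:

$$\int d\Delta\,\frac{p}{\Delta}=0,\qquad\int d\Delta\,p=1,\qquad f(t)=\left\langle\frac{1-e^{-i\Delta t}}{\Delta}\right\rangle .\tag{10}$$

Brackets around a function of $\Delta$ denote the integral with weight $p$, which need not be positive.

The weight is elementary. At relative momentum $q$, set $\eta=m\alpha_C/4Nq$. The octet spectral density is

$$\langle\mathbf r|\delta(q^2/m-h_o)|0\rangle=\frac{mq}{4\pi^2}\,\frac{2\pi\eta}{e^{2\pi\eta}-1}\,u_q(r),\qquad u_q=e^{-iqr}\,{}_1F_1(1-i\eta;2;2iqr),$$

and its Laplace transform follows from

$$\int_0^\infty dr\,r\,e^{-\gamma r}u_q(r)=\frac{e^{2\eta\arctan(q/\gamma)}}{\gamma^2+q^2}.\tag{11}$$

The lowest $P$-level has $\psi\propto r^ke^{-\gamma r}$, with $\gamma=mC_F\alpha_C/4$ and $E_H=-\gamma^2/m$. Put

$$y=\frac q\gamma,\qquad \Delta=|E_H|(1+y^2),\qquad \rho=\frac{2}{N^2-1},\qquad\eta=\frac\rho y .$$

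Three $\gamma$-derivatives of (11) give

$$p\,d\Delta=\frac{8y^2\,dy}{3\pi}\,\frac{2\pi\eta\,e^{2\eta\arctan y}}{e^{2\pi\eta}-1}\left[\frac{3+2\rho}{(1+y^2)^2}-\frac{(1+\rho)(2+\rho)(3+\rho)}{(1+y^2)^3}\right].\tag{12}$$

As a check, at $\rho=0$ this integrates to $(8/\pi)(\pi/4-\pi/8)=1$. Higher levels follow by further differentiation. In every case $p$ is smooth and falls as $\Delta^{-3/2}$, so the sum rules converge absolutely and are saturated at $\Delta\sim mv^2$.

#### 2. One-gluon probability and its relation to the decay matrix element

At lowest order the two electric fields in $W$ are contracted with each other:

$$\langle gE^{lb}(t')\,gE^{ka}(t)\rangle=\delta^{kl}\delta^{ab}\,\frac{2\alpha_s}{3\pi}\int_0^\infty d\omega\,\omega^3e^{i\omega(t-t')}.$$

From (10),

$$\int_0^\infty dt\,f(t)\,e^{i\omega t}=-\frac{i\,\varphi(\omega)}{\omega^2},\qquad\varphi(\omega)=\left\langle\frac{\omega}{\omega-\Delta+i0}\right\rangle .\tag{13}$$

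The spectrum of the gluon that neutralizes the color is therefore $|\varphi(\omega)|^2d\omega/\omega$. The first sum rule gives $\varphi=O(\omega^2)$ at small $\omega$. This makes quantitative Geiger's observation that a gluon of negligible energy cannot remove the color.

At large $\omega$, $\varphi\to1$ and the integral diverges logarithmically. In $4-2\epsilon$ dimensions, with the $\overline{\rm MS}$ coupling, the phase space and polarization sum supply a factor $(\mu/\omega)^{2\epsilon}[1+\epsilon(5/3-2\ln2)]$. Subtracting the pole gives

$$\langle O_8\rangle=\frac{18\,C_F\alpha_s|R'(0)|^2}{\pi^2m^2}\,\mathcal L,\qquad \mathcal L=\lim_{\Lambda\to\infty}\left[\int_0^\Lambda\frac{d\omega}{\omega}|\varphi(\omega)|^2+\ln\frac{\mu}{2\Lambda}+\frac56\right].\tag{14}$$

The $\mu$-dependence reproduces the known anomalous dimension [1].

In the decay matrix element the gluon is present *during* the octet stage, so the energy denominator is $\omega+\Delta$. Hence $\sum_J(2J+1)\langle\chi_J|\mathcal O_8({}^3S_1)|\chi_J\rangle$ is given by (14) with $|\varphi(\omega)|^2$ replaced by $\varphi(-\omega)^2$. The $\omega$-integral is then elementary:

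$$\mathcal L_{\rm dec}=\ln\frac\mu2+\frac56-\int d\Delta\,d\Delta'\,p(\Delta)\,p(\Delta')\,\frac{\Delta\ln\Delta-\Delta'\ln\Delta'}{\Delta-\Delta'}.\tag{15}$$

To relate the two, note that $\varphi(\omega)^2/\omega$ is analytic in the upper half-plane, is regular at the origin, and behaves as $1/\omega$ at infinity. Its integral from $-\Lambda$ to $\Lambda$ therefore tends to $-i\pi$. The real part of this statement is

$$\int_0^\infty\frac{d\omega}{\omega}\left[{\rm Re}\,\varphi(\omega)^2-\varphi(-\omega)^2\right]=0 .$$

Now use $|\varphi|^2={\rm Re}\,\varphi^2+2({\rm Im}\,\varphi)^2$ and ${\rm Im}\,\varphi=-\pi\omega\,p(\omega)$. The result is

$$\mathcal L=\mathcal L_{\rm dec}+2\pi^2\int d\Delta\,\Delta\,p(\Delta)^2,\tag{16}$$

or, for each member of the multiplet,

$$\frac{\langle\mathcal O^{\chi_J}({}^3S_1^{[8]})\rangle}{2J+1}-\langle\chi_J|\mathcal O_8({}^3S_1)|\chi_J\rangle=\frac{4C_F\alpha_s|R'(0)|^2}{m^2}\int d\Delta\,\Delta\,p(\Delta)^2>0.\tag{17}$$

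The excess is due to octets that propagate on shell before they are captured. Eqs. (12) and (14)–(16) fix the production matrix element at this order for any $N$.

For the lowest level at $\rho=0$, which is the large-$N$ limit, the integrals can be done in closed form. Setting $\omega=4|E_H|\tau/(1-\tau)^2$, one has $\varphi(-\omega)=\tau^2$ and

$$\int_0^\Lambda\frac{d\omega}{\omega}\,\varphi(-\omega)^2\to\ln\frac{\Lambda}{4|E_H|}-\frac{47}{12}.$$

The last term of (16) is $64\int_0^\infty dy\,y^3(1-y^2)^2/(1+y^2)^5=16/3$. Thus

$$\mathcal L_{\rm dec}=\ln\frac{\mu}{8|E_H|}-\frac{37}{12},\qquad\mathcal L=\ln\frac{\mu}{8|E_H|}+\frac94 .\tag{18}$$

#### 3. Exchange with the hard partons

Consider the octet-octet part of $W$ at order $g^4$. Every diagram has one electric field in the amplitude and one in its conjugate. The diagrams fall into three classes.

**(a) Two different lines $i\ne j$ are touched.** The four vertices use up all powers of $g$, so there are exactly two propagators.

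If one propagator joins the two electric fields, the other joins the two lines. The color factor is the same for the four ways of placing its ends in the amplitude or the conjugate. Their sum is proportional to

$$\langle{\rm T}AA'\rangle+\langle\bar{\rm T}AA'\rangle-\langle AA'\rangle-\langle A'A\rangle=0 .$$

Otherwise each electric field is joined to one line. The color factor is $\langle M^b|T_j^bT_i^a|M^a\rangle$, wherever the attachments lie relative to the cut, because $T_i$ and $T_j$ commute. The two placements of the gluon that starts from $E(t)$ and ends at $x$ combine to

$$-ig\,\langle{\rm T}\,E(t)\,\ell_i\!\cdot\!A(x)\rangle+ig\,\langle\ell_i\!\cdot\!A(x)\,E(t)\rangle=-ig\,\theta(t-x^0)\,\langle[E(t),\ell_i\!\cdot\!A(x)]\rangle .$$

This is the retarded response, and the same holds for the field in the conjugate amplitude. After the sum over all real and virtual cuts, each electric field is thus replaced by the retarded field (8) of its line.

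**(b) One line is touched twice.** Split the product of its two generators into symmetric and antisymmetric parts. The symmetric part is insensitive to ordering, so the argument of (a) applies with $i=j$. Replacing $\frac12\{T_i^b,T_i^a\}$ by $T_i^bT_i^a$ leaves one more commutator. All commutator terms are assigned to class (c).

Classes (a) and (b) together form a perfect square. They amount to inserting (8) in (6), which turns the second term in braces into

$$\sqrt{\frac2N}\;\frac{a_H}{m}\,|d^k\rangle,\qquad a_H=-i\int_0^\infty dt\,f(t)\,g^2G(t^2).\tag{19}$$

**(c) All remaining terms.** These are the commutators and the diagrams with at most one attachment to the hard partons. They include every diagram with a three-gluon vertex.

Each such term is at most linear in one $T_i$, and the only three-index tensor that occurs is $f^{abc}$. Its color factor is therefore a multiple of $w_i\|M\|^2$ or of $\|M\|^2=\sum_iw_i\|M\|^2$. The sum has the form $\|M\|^2\sum_iw_iS_i$. The coefficient $S_i$ depends on neither the representation of parton $i$ nor the other partons. After the sum over the multiplet, rotational invariance also removes its dependence on $\mathbf n_i$.

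There is no need to calculate $S_i$. For a single adjoint line one has $w=1$ and $\mathbf d=0$, and comparison with (7) gives

$$S_i=\frac{\langle O_8\rangle_i}{3(N^2-1)} .$$

Here $\langle O_8\rangle_i$ is the NRQCD matrix element, including its two-loop correction, with a future- or past-pointing line according to whether $i$ is outgoing or incoming.

Two other parts of $W$ remain. In the singlet-octet interference at order $g^2$, the single electric field is joined to a hard parton and again gives (19); joining it to $U$ gives $f^{aab}=0$. The corrections to the singlet-singlet part are scaleless.

#### 4. Strength and scale of the exchange

To identify the scale of the coupling in (19), I include the highest power of the number $n_f$ of light flavors at each order [19].

If $\alpha_sn_f$ is counted as order one, a connected correlator of $k$ fields $gA$ is of order $n_f^{1-k}$. At order $1/n_f^2$, four points can therefore be joined only by two dressed propagators. The quark triangle is proportional to $f^{abc}$ by charge conjugation, and belongs to class (c). So the classification above holds to all orders in $\alpha_sn_f$, with $G$ the dressed propagator.

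Chains of quark loops are generated by propagators $1/(-k^2)^{1+u}$. Their retarded form is the Riesz distribution [20],

$$G_u(x^2)=\frac{\theta(x^2)\,(x^2)^{\sigma-1}}{2^{1+2u}\,\pi^{1-\epsilon}\,\Gamma(1+u)\,\Gamma(\sigma)},\qquad\sigma=u+\epsilon .$$

For $0<\sigma<1/2$,

$$\int_0^\infty dt\,t^{2\sigma-2}\,(1-e^{-i\Delta t})=-\Gamma(2\sigma-1)\,(i\Delta)^{1-2\sigma}.$$

Together with (10), this gives

$$-4\pi i\int_0^\infty dt\,f(t)\,G_u(t^2)=\frac{\pi^\epsilon\,4^{-u}\,\Gamma(1+2\sigma)}{(1-2\sigma)\,\Gamma(1+u)\,\Gamma(1+\sigma)}\,\big\langle(i\Delta)^{-2\sigma}\big\rangle .\tag{20}$$

The right side is analytic near $u=\epsilon=0$ and equals one there. At lowest order, for every $P$-level,

$$a_H=\alpha_s .\tag{21}$$

This result does not rely on the regulator. In four dimensions, $G(t^2)=\int_0^\infty d\omega\,\omega\sin(\omega t)/2\pi^2$. With (13), Eq. (19) becomes the convergent integral

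$$a_H=\frac{i\alpha_s}{\pi}\int_0^\infty\frac{d\omega}{\omega}\,[\varphi(\omega)-\varphi(-\omega)]=\frac{i\alpha_s}{\pi}\left\langle\int_0^\infty d\omega\left[\frac1{\omega-\Delta+i0}-\frac1{\omega+\Delta}\right]\right\rangle=\alpha_s .\tag{22}$$

The two terms are real emission and virtual exchange. They cancel except for the pole at $\omega=\Delta$, where an on-shell octet is captured by radiating a gluon of energy $\sim mv^2$. A calculation with free quarks at threshold has $\Delta=0$, and the pole is lost in a scaleless integral.

Now include the loops. Each renormalized quark loop is $1/\epsilon$ times a difference of two terms whose values of $u$ differ by $\epsilon$. A chain of $n$ loops is thus an $n$-th finite difference of an analytic function, divided by $\epsilon^n$. Consequently *$a_H$ has no pole at any order in $\alpha_sn_f$*.

At $\epsilon=0$ the differences become derivatives. Let $b=-n_f/6\pi$ be the quark part of $\beta_0/4\pi$. Then

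$$a_H=\alpha_s(\mu)\sum_{n\ge0}\big[b\,\alpha_s(\mu)\big]^n\,\frac{d^n}{du^n}\left[\frac{\Gamma(1+2u)}{(1-2u)\,\Gamma(1+u)^2}\left\langle\left(\frac{\mu\,e^{5/6}}{2i\Delta}\right)^{2u}\right\rangle\right]_{u=0}.\tag{23}$$

The logarithms of $\mu$ sum to a running coupling:

$$a_H=\alpha_s(\mu_H)\,\big[1-i\pi b\,\alpha_s(\mu_H)+\dots\big],\qquad\mu_H=2e^{-11/6}\exp\langle\ln\Delta\rangle .\tag{24}$$

The scale $\mu_H$ is of order $mv^2$ and depends on the state, like the mean excitation energy in the Lamb shift. For the weight (12) at $\rho=0$, one finds $\langle\ln(\Delta/|E_H|)\rangle=5/2+2\ln2$, so that $\mu_H=8e^{2/3}|E_H|$.

### D. Cross-sections

Collecting the terms gives the principal result of this paper:

$$\boxed{\;W=\frac{\|M\|^2}{3(N^2-1)}\sum_iw_i\,\langle O_8\rangle_i\;+\;\frac{3|R'(0)|^2}{4\pi}\,\left\|\,\mathbf M_1+\sqrt{\frac2N}\,\frac{a_H}{m}\,\mathbf d\,\right\|^2\;}\tag{25}$$

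The partonic cross-section follows on multiplying by flux and phase space and summing over hard final states.

Eq. (25) holds at leading order in $v$. Its octet-octet part is complete through second order in the ultrasoft coupling, and its interference part through first order. Both include all quark-loop chains. If every parton is outgoing, $\sum_iw_i\langle O_8\rangle_i=\langle O_8\rangle$, and setting $a_H=0$ gives the NRQCD formula.

The new term has a simple space-time meaning. The field of the hard partons changes the color of the pair and displaces $Q$ from $\bar Q$ by a distance of order $\alpha_s/m$. A $P$-wave function is linear in this displacement.

In the octet-octet part, the effect is the replacement

$$\langle O_8\rangle\to\langle O_8\rangle+\frac{9C_F|R'(0)|^2}{\pi m^2}\,|a_H|^2\,\kappa,\qquad\text{that is,}\qquad\mathcal L\to\mathcal L+\frac\pi2\,\alpha_s\,\kappa .\tag{26}$$

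## III. APPLICATION TO HADRONIC COLLISIONS

### A. Light-quark fragmentation

The cleanest application is the fragmentation of a light quark, $q^*\to q+Q\bar Q$, which contributes at leading power at large $p_\perp$. At Born level the pair comes from a single gluon, so $\mathbf M_1=0$.

Let $z$ be the momentum fraction of the pair, $s$ the virtuality of the parent quark, and $M_H\simeq2m$. With $\xi=M_H^2/s$, the known Born result is [21]

$$D_q^{(0)}(z)=\frac{\alpha_s^2\,\langle O_8\rangle}{12Nm^3}\int^z\frac{d\xi}{\xi}\left[\frac{1+(1-z)^2}{z}-\xi\right].\tag{27}$$

The lower limit is set by the fragmentation scale.

The other colored objects are the outgoing quark, of momentum $k$, and the future-pointing Wilson line of the fragmentation function, which acts as an antiquark with direction $\ell$. If $P$ is the momentum of the pair, their relative angle in its rest frame is given by

$$1-\cos\theta=\frac{M_H^2\;\ell\cdot k}{(\ell\cdot P)(k\cdot P)}=\frac{2(1-z)\,\xi}{z\,(1-\xi)} .$$

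Insert (3) and (26) under the integral in (27). The new term converges at $\xi=0$ and equals

$$\delta D_q(z)=\mathcal N\,|a_H|^2\,h(z),\qquad\mathcal N=\frac{3C_F^2\,\alpha_s^2\,|R'(0)|^2}{\pi Nm^5},\tag{28}$$

$$h(z)=1-z-\frac{(1-z)^2(2-z)}{z^2}\,\ln(1-z).\tag{29}$$

This function is positive for $0<z<1$ and vanishes at $z=1$.

### B. Failure of NRQCD factorization

NRQCD factorization asserts that, at leading order in $v$,

$$D_q(z)=c_1(z)\,|R'(0)|^2+c_8(z)\,\langle O_8\rangle ,\tag{30}$$

where $c_1$ and $c_8$ are power series in $\alpha_s(m)$ that do not depend on the binding scale.

The usual matching to free quarks in dimensional regularization retains only the hard region, and so omits (28). At lowest order one could repair this by adding (28) to $c_1$. I now show that no repair works at higher orders. It is enough to show this for the highest power of $n_f$.

Because $\mathbf M_1$ vanishes at Born level, Eq. (25) gives the complete structure through relative order $1/n_f^2$:

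$$D_q=c_1|R'(0)|^2+c_8\langle O_8\rangle+\mathcal N\left[\,|a_H|^2h(z)+2\,{\rm Re}\,\big(a_HX(z)\big)\right].\tag{31}$$

The function $X$ is the interference $\langle\mathbf M_1|\mathbf d\rangle$, summed over hard real and virtual corrections. It does not depend on the binding scale, and it starts as $X=\alpha_s(m)X_1+\dots$. Its value will not be needed.

Infrared poles of the hard factors cancel against ultraviolet poles of the ultrasoft ones. Since $a_H$ is finite, a pole in $X$ can only cancel a pole of $\langle O_8\rangle$ multiplying the Born coefficient. I absorb any such term in $\langle O_8\rangle$, so that $X$ is finite.

Put $\alpha=\alpha_s(m)$ and $x=2b\alpha\ln(m/\mu_H)$. By (24), $a_H=\alpha/(1-x)$ up to terms with fewer logarithms. The terms of order $\alpha^2x^n$ in the bracket of (31) sum to

$$\alpha^2\left[\frac{h(z)}{(1-x)^2}+\frac{2\,{\rm Re}\,X_1(z)}{1-x}\right].\tag{32}$$

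There are three ways in which one could try to absorb this in (30).

(i) *Change $c_1$.* This gives a term independent of $x$.

(ii) *Change $c_8$ beyond Born level.* Integrating the anomalous dimension of (14) with the running coupling shows that

$$\langle O_8\rangle_{\mu=m}\propto-\frac{1}{2b}\ln(1-x)+{\rm const}\times\frac{\alpha}{1-x}+O(b\alpha^2).$$

At order $\alpha^2x^n$, such a change gives only $\ln(1-x)$ and $1/(1-x)$.

(iii) *Redefine $\langle O_8\rangle$.* This can give any function of $x$, but always with the $z$-dependence of (27).

The functions $1$, $\ln(1-x)$, $(1-x)^{-1}$ and $(1-x)^{-2}$ are linearly independent. The first term of (32) can therefore be removed only by (iii), and only if $h(z)$ is proportional to (27). It is not, since $h(1)=0$ and (27) does not vanish at $z=1$. Hence *the fragmentation function does not have the form* (30).

If $c_8$ is fixed by the usual matching, one can also locate the first failure. The coefficients of $x$ and $x^2$ in (32) differ by $\alpha^2h(z)$, so they cannot both be proportional to (27). A logarithm of the binding energy that cannot be absorbed thus appears at relative order $\alpha_s^3n_f$ or, at the latest, $\alpha_s^4n_f^2$.

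This does not conflict with the calculations of Refs. [11,12]. They examine poles, and $a_H$ has none. They also use a single Wilson line, for which $\mathbf d=0$. What fails is the inference that universal poles imply a universal formation probability.

### C. Annihilation and gluon fragmentation

Eq. (26) applies equally to partonic channels with incoming color.

For $q\bar q\to Q\bar Q[{}^3S_1^{[8]}]$ the partons are back to back, and (3) gives $\kappa=4C_F$. The vector $\mathbf d$ lies along the beam and the pair has $S_z=\pm1$. The new term therefore populates $\chi_0:\chi_1:\chi_2$ in the ratio $0:1:1$, whereas the one-gluon term gives $1:3:5$.

For $2\to2$ scattering at $p_\perp\gg M_H$, the octet is produced by gluon fragmentation. A tree amplitude with a gluon of momentum $P$ and three other massless partons has the color structure [22]

$$|M^a\rangle\propto K^a|3\rangle,\qquad K^a=\frac{T_1^a}{k_1\cdot P}-\frac{T_2^a}{k_2\cdot P},$$

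where $|3\rangle$ is the color tensor of the three-parton vertex and all momenta are outgoing.

In covariant form, $|d^\mu\rangle=M_HJ^{\mu a}|M^a\rangle$ with $J^{\mu a}=\sum_iT_i^ak_i^\mu/(k_i\cdot P)$. For $P^2\to0$, conservation of momentum and color gives $J^{\mu a}=K^ae^\mu$, up to a term along $P^\mu$ that drops out of the norm. The vector $e^\mu$ carries no color. Since $K^2$ acts as a number on $|3\rangle$, it follows that $\kappa=-M_H^2J^2$, or

$$\kappa=\frac{2M_H^2}{p_\perp^2}\sum_{i<j}(C_i+C_j-C_l)\,\frac{s_{ij}^2}{\hat s^2}.\tag{33}$$

Here $C_i=T_i^2$, $s_{ij}=(k_i+k_j)^2$, and $l$ labels the third parton. For $N=3$ the values are:

| Channel | $\kappa$ |
|---|---|
| $q\bar q\to\chi$ | $16/3$ |
| $gg\to\chi g$ at $90^\circ$ | $9\,M_H^2/p_\perp^2$ |
| $qg\to\chi q$ at $90^\circ$ | $(22/3)\,M_H^2/p_\perp^2$ |
| $q\bar q\to\chi g$ at $90^\circ$ | $(7/3)\,M_H^2/p_\perp^2$ |

The effect is not numerically small. With $\alpha_s=0.3$ and $\kappa=16/3$, the shift of $\mathcal L$ is about $2.5$, comparable to the constant in (18).

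These numbers describe the new octet-octet term only. A full prediction at this order also requires the hard loop corrections and the two-loop matrix elements $\langle O_8\rangle_i$. Where $\mathbf M_1\ne0$ at Born level, it requires the second-order interference as well.

## IV. CONCLUDING REMARKS AND OUTLOOK

### A. Summary

For weakly coupled $P$-wave quarkonium, the coalescence stage of the space-time picture can be derived from QCD. One elementary function, $p(\Delta)$, fixes the spectrum of the radiated gluon, the octet production matrix element, and its difference from the decay matrix element.

The derivation also shows where the factorized picture ends. The formation probability depends on the colors and directions of the massless partons through the vector $\mathbf d$, with a strength set by $\alpha_s(mv^2)$. Neither a local coalescence probability nor a universal NRQCD matrix element reproduces this dependence. Eq. (25) replaces both at the stated accuracy.

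### B. Future perspectives

- *Physical charmonium and bottomonium.* For $mv^2\sim\Lambda_{\rm QCD}$, the coupling $a_H$ is non-perturbative and further color structures may occur. The size of the violation in that regime is not determined here. The angular dependence (3) and the ratio $0:1:1$ indicate where to look for it.

- *$S$-wave states.* $J/\psi$ and $\Upsilon$ inherit the effect through $\chi$ decays. The classification of Sec. II C also applies to the electric transition ${}^3P_J^{[8]}\to{}^3S_1$, whose amplitude I have not evaluated. The magnetic transition from ${}^1S_0^{[8]}$ has no such term at this order, because $\mathbf B_{\rm ret}=0$.

- *Parton cascades.* The vector $\mathbf d$ depends only on the total color charge moving in each direction. It is therefore insensitive to collinear splitting and can be evaluated on the partons generated by a cascade such as that of Ref. [2].
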